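\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Parametrizing $\Q\setminus\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit rational function in three variables whose values at rational points are exactly the rational numbers that are not integers. It comes from a universal definition of $\Z$ in $\Q$ with three quantifiers, by a polynomial of total degree $6$ which is linear in the free variable. The best previous definition with three quantifiers has degree $20$. Like that definition, ours uses the recent $2$-converse theorem for elliptic curves. We also define $\Z$ by a quartic with five quantifiers, and we show that $\Q\setminus\Z$ is not the image of a polynomial.
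\end{abstract}

\section{$\Q\setminus\Z$ is the image of a rational function}

Work on Hilbert's 10th problem over $\Q$ has long raised the question of how simple a definition of $\Z$ in $\Q$ can be. Julia Robinson gave an $\forall\exists\forall$-definition \cite{R} and Poonen an $\forall\exists$-definition \cite{P}. Koenigsmann \cite[Theorem 1]{K} gave a universal one: there is a polynomial $g$ over $\Z$ such that, for $t\in\Q$,
\begin{equation}\label{univ}
t\in\Z\iff\forall x_1\ldots\forall x_k\in\Q\quad g(t;x_1,\ldots,x_k)\neq0 .
\end{equation}
Recent preprints show that Hilbert's 10th problem over $\Q$ is unsolvable \cite{O1} and that $\Z$ also has an existential definition (see \cite{BB}). Here we are concerned with the shape of $g$ in \eqref{univ}.

Koenigsmann's construction has $k=418$. Among the later bounds are $32$ \cite{ZS}, $10$ \cite{D} and $7$ \cite{S1}. The record $k=3$ is due to Sun \cite[Theorem 1.1]{S2}. His polynomial has total degree $20$ and degree $16$ in $t$. It is the product of a sextic and six quadrics, the quadrics serving to detect the primes $2,3,5,7,19,47$ in the denominator of $t$. We show that a single sextic suffices, and that it can be taken linear in $t$.

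\begin{theorem}\label{main}
Let
\begin{align*}
g(t;x,y,z)={}&\bigl(x^2+(4t+2)x-65\bigr)\bigl((z^2+2)y^2+(z^2+1)(y+1)^2\bigr)\\
&-(z^2+1)(y+1)^2 .
\end{align*}
A rational number $t$ is an integer if and only if $g(t;x,y,z)\neq0$ for all $x,y,z\in\Q$.
\end{theorem}

Since $g=0$ can be solved for $t$, we get a parametrization of the non-integers.

\begin{corollary}\label{param}
The rational function
$$F(x,y,z)=\frac1{4x}\left(66-(x+1)^2+\frac{(z^2+1)(y+1)^2}{(z^2+2)y^2+(z^2+1)(y+1)^2}\right)$$
maps $\Q^\times\times\Q\times\Q$ onto $\Q\setminus\Z$.
\end{corollary}

Indeed, the inner denominator is positive and $g(t;0,y,z)<0$, so $g=0$ is equivalent to $x\ne0$ and $t=F(x,y,z)$. Geometrically, \cite[Corollary 2']{K} presents $\Q\setminus\Z$ as the image of the rational points of a possibly reducible variety. We can now say much more about that variety.
\medskip

\noindent{\bf Corollary 2'.} {\em There are a Zariski open subset $U$ of $\mathbb A^3_\Q$ and a morphism $\pi:U\to\mathbb A^1_\Q$ with $\pi(U(\Q))=\Q\setminus\Z$.}
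\medskip

That $F$ takes no integer value is elementary. To show that it takes all other values we use, as \cite{S2} does, the following result from a recent preprint.
\medskip

\noindent{\bf The $2$-converse theorem} \cite[Theorem 1.1]{O2}. {\em Let $E$ be an elliptic curve over $\Q$ with a rational point of order $2$, whose $2^\infty$-Selmer group has corank $0$ or $1$. Then the analytic rank and the Mordell--Weil rank of $E$ equal that corank, and the Tate--Shafarevich group $\Sha(E)$ is finite.}
\medskip

It enters only through Lemma \ref{points}. Everything else we use is classical.

One quantifier is not enough in \eqref{univ} \cite[Section 2]{D}. We do not decide whether two are. Section 3 lowers the degree to $4$ at the cost of two more quantifiers, and Section 4 contains the lower bounds that we can prove.

\section{The proof of Theorem 1}

For fixed $t$, the surface $g=0$ is birational to a Kummer surface. The use of surfaces of this shape, of the Hilbert symbol in Step 1, and of the $2$-converse theorem to define $\Z$ is due to Sun \cite{S2}. The method of finding points on a Kummer surface by making two Selmer groups small at once goes back to Skorobogatov and Swinnerton-Dyer \cite{SSD}; see also \cite{H}.

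The descent in \cite{S2} relies on auxiliary bad primes built into the coefficients, and these primes then need factors of their own. Our descent needs none. One of our two elliptic curves is the congruent number curve, which we control by two explicit patterns of primes (Step 3). The other depends on $t$, and we control it through the bad primes that $t$ itself provides (Steps 4 and 5). The coefficients are chosen so that the $2$-adic obstruction of Step 1 disappears as soon as $t\notin\Z_2$.

We write $x\sim y$ if $x/y$ is a nonzero square in the field at hand; `at $v$' means in $\Q_v$. The Hilbert symbol is $(x,y)_v$, and `reciprocity' is the formula $\prod_v(x,y)_v=1$ \cite[Ch.~III]{Se}. The Legendre symbol is written additively, as $[x/r]\in\F_2$. For $t\in\Q$ we put
$$m=2t+1,\qquad a=m^2+65,\qquad b=a+1 .$$

\subsection*{{\em Step 1:} There is no zero if $t$ is an integer}

\begin{lemma}\label{reform}
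The polynomial $g(t;x,y,z)$ has a rational zero $(x,y,z)$ if and only if there are $u,X,k,z\in\Q$ with
\begin{equation}\label{surface}
u+a=X^2,\qquad u(1-u)=k^2(z^2+1)(z^2+2).
\end{equation}
\end{lemma}
\begin{proof}
With $X=x+m$ and $u=X^2-a$ we have
$$g=u(z^2+2)y^2-(1-u)(z^2+1)(y+1)^2 .$$
If $u=0$ or $u=1$, take $k=0$, and $y=-1$ or $y=0$ respectively. Otherwise $g=0$ says that $y\neq0,-1$ and
$$\Bigl(\frac y{y+1}\Bigr)^2=\frac{(1-u)(z^2+1)}{u(z^2+2)} .$$
The left side runs through all nonzero rational squares.
\end{proof}

\begin{proposition}\label{integers}
If $t\in\Z$, then \eqref{surface} has no rational solution. Nor is $u(1-u)$ a square for any $u=X^2-a$ with $X\in\Q$.
\end{proposition}
\begin{proof}
Here $a$ is an integer $\equiv2\bmod4$. If $X\in\Z_2$, then $u\equiv2$ or $3\bmod 4$, so $v_2(u(1-u))=1$. If $X\notin\Z_2$, then
$$u(1-u)=-X^4(1-a/X^2)(1-b/X^2)\sim-1\text{ or }-5\quad\text{at }2 .$$
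This proves the second claim, and shows that $u\ne0,1$.

Suppose that \eqref{surface} holds, and put $w=z^2+2$. Then
\begin{equation}\label{uw}
u(1-u)\sim-w(1-w).
\end{equation}
We compute $(u,w)_v$ for all $v$. As $w>0$, we have $(u,w)_\infty=1$.

Let $\ell$ be an odd prime. If $v_\ell(u)$ and $v_\ell(w)$ are even, then $(u,w)_\ell=1$. Suppose that $v_\ell(u)$ is odd. It is then positive, because $u=X^2-a$ with $a\in\Z$. By \eqref{uw}, either $v_\ell(1-w)>0$ and $w\sim1$, or $v_\ell(w)>0$ and $w\sim-u$. In both cases $(u,w)_\ell=1$. The case of odd $v_\ell(w)$ is symmetric.

Now work in $\Q_2$. If $z\in\Z_2$, then $w\equiv2$ or $3\bmod4$. If not, then $-w(1-w)\sim1$ or $5$. So \eqref{uw} and the first paragraph force $X,z\in\Z_2$. Replacing $w$ by $1-w$ preserves \eqref{uw}. It also preserves the symbol, since
$$(u,w)_2(u,1-w)_2=(u,-u(1-u))_2=1 .$$
The same holds for replacing $u$ by $1-u$. We may therefore take $u=2\alpha$ and $w=2\beta$ with units $\alpha,\beta$. Then \eqref{uw} reads $\alpha-2\equiv2-\beta\bmod8$, whence $-\alpha\beta\equiv5\bmod8$ and
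$$(u,w)_2=(u,-uw)_2=(2\alpha,5)_2=-1 .$$
This contradicts reciprocity.
\end{proof}

\subsection*{{\em Step 2:} From small Selmer groups to rational points}

In this step $a\in\Q\setminus\{0,-1\}$ is arbitrary and $b=a+1$. For $n\in\Q^\times$ consider the elliptic curve
$$E_{n,a}:\quad nY^2=u(1-u)(u+a).$$
Its $2$-descent homomorphism $\delta$ takes values in pairs $s=(s_0,s_1)$ of square classes. For $Y\neq0$ it is given by
\begin{equation}\label{delta}
\delta(u,Y)=(-nu,\ n(1-u)),\qquad\text{so that}\quad s_0s_1\sim-n(u+a).
\end{equation}
The points $(0,0)$ and $(1,0)$ are sent to
$$\tau_0=(-a,n),\qquad\tau_1=(-n,b).$$
Put $W_v=\delta(E_{n,a}(\Q_v))$. This group depends on $n$ only through its square class at $v$. The Selmer group $\Sel(E_{n,a})$ consists of the pairs of rational square classes that lie in every $W_v$. Call a pair {\em unramified} at $\ell$ if both entries have even valuation.

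We use the following standard facts (\cite[Ch.~X]{Si}, \cite[Section 4]{PR}).
\begin{itemize}
\item The kernel of $\delta$ on $E_{n,a}(\Q_v)$ is the open subgroup $2E_{n,a}(\Q_v)$, and $\#W_\ell=4$ for odd $\ell$.
\item If $\ell$ is odd and $n,a,b$ are units at $\ell$, then $W_\ell$ is the group of unramified pairs.
\item $W_v$ is its own orthogonal complement for the nondegenerate alternating pairing $\{s,s'\}_v=(s_0,s_1')_v\,(s_1,s_0')_v$.
\end{itemize}

\begin{lemma}\label{points}
Suppose that $\Sel(E_{n,a})$ has order $8$ and is generated by $\tau_0$, $\tau_1$ and a pair $\kappa$ with $\kappa_0\kappa_1\sim-n$. Then there is $u\in\Q$ with $u+a\sim1$ and $u(1-u)\sim n$.
\end{lemma}
\begin{proof}
The rank of $E=E_{n,a}$ and $\dim\Sha(E)[2]$ add up to $1$. So the $2^\infty$-Selmer corank is at most $1$, and $\Sha(E)$ is finite by the $2$-converse theorem. Then $\dim\Sha(E)[2]$ is even \cite{C}, hence zero. Thus $\kappa=\delta(u,Y)$ for a rational point, and $Y\ne0$ because $\kappa\notin\gen{\tau_0,\tau_1}$. Now use \eqref{delta} and the equation of $E$.
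\end{proof}

\begin{lemma}\label{local}
Let $\ell$ be an odd prime and $v=v_\ell$. In {\rm(b)--(d)} assume $v(n)=0$.
\begin{enumerate}
\item[(a)] If $v(n)$ is odd and $v(a)=v(b)=0$, then $W_\ell=\gen{\tau_0,\tau_1}$.
\item[(b)] Let $v(a)>0$. If $v(a)$ is odd, then $W_\ell=\{s\mid s_1\sim n^{v(s_0)}\}$. If $v(a)$ is even and $n\not\sim1$, then $W_\ell$ is the group of unramified pairs.
\item[(c)] Let $v(b)>0$. If $v(b)$ is odd, then $W_\ell=\{s\mid s_0\sim(-n)^{v(s_1)}\}$. If $v(b)$ is even and $-n\not\sim1$, then $W_\ell$ is the group of unramified pairs.
\item[(d)] Let $v(a)<0$ and $a\sim1$. If $-n\sim1$, then $W_\ell=\{s\mid s_0\sim s_1\}$. Otherwise $W_\ell$ is the group of unramified pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the valuations show that $\tau_0$ and $\tau_1$ are independent. In the other cases the stated group has order $4$. As $\delta$ is locally constant, it suffices to show that this group contains $s=\delta(u,Y)$ whenever $Y\ne0$.

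(b) If $v(u)\le0$, then $u+a\sim u$ and so $1-u\sim n$. Hence $s_1\sim1$ and $v(u)$ is even. If $v(u)>0$, then $s_1\sim n\sim u(u+a)$. This forces $n\sim1$ when $v(u)<v(a)$, and $v(u)\equiv v(a)\bmod2$ when $v(u)\ge v(a)$. Both claims follow.

(c) This is (b) after the substitution $(u,n,a)\mapsto(1-u,-n,-b)$, which interchanges $s_0$ and $s_1$.

(d) If $v(u)>v(a)$, then $u+a\sim1$ and $u(1-u)\sim n$. If $v(u)<0$, then $u(1-u)\sim-1$ and $u+a\sim-n$. So if $-n\sim1$ we always have $u+a\sim1$, that is, $s_0\sim s_1$. If $-n\not\sim1$, the range $v(a)<v(u)<0$ is impossible. In each of the remaining cases $v(u)\ge0$, $v(u)=v(a)$ and $v(u)<v(a)$, both $v(u)$ and $v(1-u)$ are even.
\end{proof}

\subsection*{{\em Step 3:} Square classes represented by $(z^2+1)(z^2+2)$}

Let $n>0$ be squarefree, with odd prime factors $r_1,r_2,\ldots$ in a given order. Define a matrix $A$ and vectors $\varepsilon,\omega$ over $\F_2$ by
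$$A_{ij}=[r_j/r_i]\ \ (i\ne j),\quad A_{ii}=[(n/r_i)/r_i],\quad\varepsilon_i=[-1/r_i],\quad\omega_i=[2/r_i].$$
For a vector $x$ over $\F_2$ write $r^x=\prod r_j^{x_j}$. If $c=(-1)^\alpha2^\beta r^x$, then
\begin{equation}\label{symbol}
[c\,n^{-x_i}/r_i]=(Ax+\alpha\varepsilon+\beta\omega)_i .
\end{equation}

\begin{definition}
We say that $n$ is of {\em type I} if $n=2r_1r_2r_3$, the $r_i$ are congruent to $1,3,5\bmod8$ respectively, and $A=A_{\rm I}$. We say that $n$ is of {\em type II} if $n=r_1\cdots r_6$, the $r_i$ are congruent to $3,3,5,3,3,1\bmod8$ respectively, and $A=A_{\rm II}$. Here
$$A_{\rm I}=\begin{pmatrix}1&0&1\\0&0&1\\1&1&1\end{pmatrix},\qquad
A_{\rm II}=\begin{pmatrix}
0&1&1&0&0&0\\
0&0&0&1&0&1\\
1&0&1&1&0&1\\
1&0&1&0&0&0\\
1&1&0&1&0&1\\
0&1&1&0&1&1\end{pmatrix}.$$
For type II put $n'=r_1r_2r_3\equiv5\bmod 8$ and $n''=r_4r_5r_6\equiv1\bmod8$.
\end{definition}

Thus $\varepsilon=(0,1,0)$ and $\omega=(0,1,1)$ for type I, while $\varepsilon=(1,1,0,1,1,0)$ and $\omega=(1,1,1,1,1,0)$ for type II. Both matrices satisfy $A_{ij}+A_{ji}=\varepsilon_i\varepsilon_j$ for $i\ne j$, as quadratic reciprocity demands. Their diagonal entries are the ones forced by the remaining data. Choosing the $r_i$ one after another by Dirichlet's theorem, we therefore obtain $n$ of either type. Moreover, for any finite set $S$ of odd primes, we can take the $r_i$ outside $S$ and prescribe all symbols $[r_i/\ell]$ with $\ell\in S$.

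For $d=\pm n$, let $L(d)$ be the group of square classes $c=(-1)^\alpha2^\beta r^x$ such that, at each $r_i$, either $c\sim1$ or $c\sim d$.

\begin{lemma}\label{pattern}
\begin{enumerate}
\item[(a)] For type I, the positive elements of $L(n)$ are $1$ and $n$, and $L(-n)=\{1,-r_1r_3,2r_2,-n\}$.
\item[(b)] For type II, the positive elements of $L(n)$ are $1,n',n'',n$. An element of $L(-n)$ which is prime to $n'$ or prime to $n''$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $*$ denote the coordinatewise product. By \eqref{symbol}, the positive elements of $L(n)$ are given by $Ax=\beta\omega$, and $L(-n)$ is given by $Ax+\varepsilon*x=\alpha\varepsilon+\beta\omega$.

(a) The first system says $x_1=x_2=x_3=\beta$. The second says $x_1=x_3=\alpha$ and $x_2=\beta$.

(b) In the first system, adding rows $2,3,4$ gives $\beta=0$. The kernel of $A$ is given by $x_1=x_2=x_3$ and $x_4=x_5=x_6$. With $\gamma=\alpha+\beta$, the second system is
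\begin{align*}
x_1+x_2+x_3&=\gamma,& x_1+x_3+x_4&=\gamma,\\
x_2+x_4+x_6&=\gamma,& x_1+x_2+x_4+x_5+x_6&=\gamma,\\
x_1+x_3+x_4+x_6&=\beta,& x_2+x_3+x_5+x_6&=0 .
\end{align*}
If $x_1=x_2=x_3=0$, we find in turn that $\gamma,x_4,x_6,x_5,\beta$ vanish. If $x_4=x_5=x_6=0$, we find $x_2=x_3=\gamma$ and $x_1=0$, and then $\gamma=\beta=0$.
\end{proof}

The next proof is a computation in the style of Monsky's appendix to \cite{HB}.

\begin{proposition}\label{constant}
If $n$ is of type I or II, then $n\sim(z^2+1)(z^2+2)$ for some $z\in\Q$.
\end{proposition}
\begin{proof}
It suffices to check the hypothesis of Lemma \ref{points} for
$$E_{-n,-2}:\quad nY^2=u(u-1)(u-2),$$
since then $u=z^2+2$ and $u(u-1)\sim n$. Here $\delta=(nu,n(u-1))$, $\tau_0=(2,-n)$ and $\tau_1=(n,-1)$. A Selmer element is unramified at the primes not dividing $2n$, and has $s_0>0$. So it has the form
$$s=(2^\beta r^x,\ (-1)^\alpha2^\gamma r^y).$$
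By Lemma \ref{local}(a), the condition at $r_i$ is that $s=\tau_0^{y_i}\tau_1^{x_i}$ there. By \eqref{symbol}, these conditions are
\begin{equation}\label{monsky}
Ax+\beta\omega=\omega*y,\qquad Ay+\alpha\varepsilon+\gamma\omega=\varepsilon*(x+y).
\end{equation}

{\em Type I.} Each coset of $\gen{\tau_0,\tau_1}$ has exactly one element with $x_1=y_1=0$. For this element, the first rows of \eqref{monsky} give $x_3=y_3=0$. The third rows give $x_2=\beta$ and $y_2=\gamma$. The second rows give $\beta=y_2$ and $\alpha=\gamma$. So the only nontrivial solution is $(2r_2,-2r_2)$. Its product with $\tau_1$ is $\kappa=(r_1r_3,2r_2)$. At $2$ we have $n\sim30$ and $\kappa=(5,6)$, which is the image of a point with $u=6$.

{\em Type II.} Each coset has exactly one element with $\alpha=\beta=0$. The first system then gives
$$y_3=y_2+y_4,\quad y_5=y_1+y_2+y_4,\quad y_1+y_4=x_1+x_2,\quad y_1+y_2=x_4+x_5 .$$
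Rows $3$ and $6$ of the second system now give $\gamma=0$ and $y_6=y_1+y_2$. Its other rows give $x_1=x_2=y_1+y_4$ and $x_4=x_5=y_1+y_2$. Hence $x_1=x_2=x_4=x_5=0$. This leaves exactly one nontrivial solution, $x=(0,0,1,0,0,1)$ and $y=(1,1,0,1,1,0)$, that is, $\kappa=(r_3r_6,\,r_1r_2r_4r_5)$. At $2$ we have $n\sim5$ and $\kappa=(5,1)$, which is the image of a point with $u=9/4$.

In both cases $\kappa$ is trivial at $\infty$, so it lies in the Selmer group. That group is therefore $\gen{\tau_0,\tau_1,\kappa}$, of order $8$, and $\kappa_0\kappa_1=n$ as required.
\end{proof}

\subsection*{{\em Step 4:} A Selmer element attached to a non-integer}

Fix $t\in\Q\setminus\Z$, and let again $a=m^2+65$ and $b=m^2+66$. If $a$ or $b$ is a square, then \eqref{surface} has a solution with $k=0$. So assume that neither is. From now on $W_v,\tau_0,\tau_1$ refer to $E_{n,a}$.

Let $S$ be the set of odd primes at which $a$ or $b$ is not a unit, and put
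$$P_0=\{\ell\in S\mid v_\ell(a)\text{ is odd}\},\qquad P_1=\{\ell\in S\mid v_\ell(b)\text{ is odd}\}.$$
At an odd prime in the denominator of $t$, both $a$ and $b$ are squares. So the odd valuations above are positive, and $P_0\cap P_1=\emptyset$. The equation $m^2+65=2c^2$ has no solution in $\Q_5$, and $m^2+66=2c^2$ has none in $\Q_3$. As $a$ and $b$ are positive non-squares, it follows that
$$P_0\neq\emptyset\quad\text{and}\quad P_1\ne\emptyset .$$
For an odd prime $r\notin S$, the symbol $[a/r]$ is the sum of the $[r/\ell]$ with $\ell\in P_0$ and of a term depending only on $r\bmod8$. The same holds for $[b/r]$ and $P_1$.

We now specify a type for $n$, and a partition $R=R_0\cup R_1$ of the set of the $r_i$ into nonempty parts. We also specify positive integers $e,f$ with $ef\sim n$, and a number $u_2$ such that
\begin{equation}\label{two}
u_2\sim e,\qquad1-u_2\sim f,\qquad u_2+a\sim1\qquad\text{at }2 .
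\end{equation}

{\em Case I: $t\in\Z_2$.} Choose a prime $p$ with $v_p(t)<0$. Then $p\in S\setminus(P_0\cup P_1)$. Take $n$ of type I, and let $R_0$ be $\{r_1\}$, $\{r_2\}$, $\{r_3\}$ or $\{r_2,r_3\}$ according as $-p\equiv1,3,5$ or $7\bmod8$. Put
$$e=p\prod_{r\in R_0}r,\qquad f=2p\prod_{r\in R_1}r .$$
Then $e\sim-1$ and $f\sim2$ at $2$, and \eqref{two} holds with $u_2=-65$.

{\em Case II: $t\notin\Z_2$.} Then $m$ is not a $2$-adic unit. Take $n$ of type II, and use the following table, in each line of which \eqref{two} holds.
$$\begin{array}{l|c|c}
&(e,f)&u_2\\ \hline
m\in4\Z_2&(n',n'')&80\\
m\in2+4\Z_2&(n'',n')&4\\
m\notin\Z_2&(n',n'')&-3
\end{array}$$
Let $R_0$ and $R_1$ consist of the prime factors of $e$ and of $f$. In this case there is no prime $p$, and all mention of $p$ below is to be omitted.
\medskip

It remains to prescribe the symbols $[r/\ell]$ for $r\in R$ and $\ell\in S$. Call such a symbol {\em free} if $r\in R_0$ and $\ell\in P_1$, or if $r\in R_1$ and $\ell\in P_0$. Single out one member $q_0$ of $R_0$ and one member $q_1$ of $R_1$, and put
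$$\kappa=(-f,e).$$

\begin{lemma}\label{kappa}
The symbols that are not free can be fixed so that the following hold for every choice of the free ones.
\begin{enumerate}
\item[(a)] $f\sim1$ at each $r\in R_0$, $e\sim1$ at each $r\in R_1$, and $-n\sim1$ at $p$.
\item[(b)] $e\sim1$ at each $\ell\in P_0$, and $a\sim1$ at each $r\in R_0$.
\item[(c)] $-f\sim1$ at each $\ell\in P_1$, and $b\sim1$ at each $r\in R_1$.
\item[(d)] For odd $\ell\notin R\cup P_0\cup P_1\cup\{p\}$, $W_\ell$ is the group of unramified pairs.
\item[(e)] $\kappa\in\Sel(E_{n,a})$, and
\begin{equation}\label{kloc}
\kappa=\tau_0=(-1,n)\ \text{ at }r\in R_0,\qquad\kappa=\tau_1=(-n,1)\ \text{ at }r\in R_1 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In Case II this holds because $n',n''\in L(n)$. In Case I, the prime $p$ divides each of $e,f$ exactly once, so the conditions at $R$ can be met by choosing the $[r/p]$. By these conditions and \eqref{two}, $(e,f)_v=1$ for all $v\ne p$. By reciprocity $1=(e,f)_p=(e,-n)_p$, so $-n\sim1$ at $p$.

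(b) For $r\in R_0\setminus\{q_0\}$ choose the $[r/\ell]$ with $\ell\in P_0$ so that $[a/r]=0$. This is possible as $P_0\ne\emptyset$. Then choose the $[q_0/\ell]$ so that $e\sim1$ at every $\ell\in P_0$. We have $(e,a)_2=(u_2,a)_2=1$, because $u_2+a$ is a square. At every other place $v\ne q_0$, one of $e,a$ is a square or both have even valuation. Reciprocity gives $(e,a)_{q_0}=1$, that is, $[a/q_0]=0$.

(c) Argue in the same way with $R_1$, $P_1$ and $(-f,b)_v$. Here $(-f,b)_2=(u_2-1,b)_2=1$, because $(u_2-1)+b$ is a square.

(d) For $\ell\notin S$ there is nothing to do. For the remaining $\ell\in S$, choose the $[r/\ell]$ so that $n$ has the square class required by Lemma \ref{local}(b), (c) or (d).

(e) Formula \eqref{kloc} follows from (a)--(c). By (a)--(d) and Lemma \ref{local}, $\kappa\in W_\ell$ for all odd $\ell$. At $2$ and at $\infty$, $\kappa$ is the image of a point with $u=u_2$ and $u=1/2$ respectively.
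\end{proof}

\subsection*{{\em Step 5:} Removing all other Selmer elements}

We change one local condition at a time, an idea familiar from \cite{SSD} and \cite{MR}. The linear algebra we need is the following.

\begin{lemma}\label{planes}
Let $V_1,\ldots,V_k$ be planes over $\F_2$ with nondegenerate alternating forms, and let $\Gamma$ be a totally isotropic subspace of their orthogonal sum. Suppose that two distinct lines are given in each $V_i$. Then one of them, $L_i$, can be chosen for each $i$ so that $\Gamma\cap\bigoplus L_i=0$.
\end{lemma}
\begin{proof}
Suppose that $\Gamma\cap(L_1\oplus\cdots\oplus L_{j-1})=0$. Then $\Gamma\cap(L_1\oplus\cdots\oplus L_{j-1}\oplus V_j)$ projects injectively to $V_j$. Since lines are isotropic, the image is totally isotropic, so its dimension is at most $1$. Take for $L_j$ a given line that meets the image trivially.
\end{proof}

Let $T=\{\infty,2,p\}$. Let $H$ be the group of pairs of square classes whose entries are products of $-1$, $2$, $p$ and primes in $R$. Note that $\kappa\in H$.

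\begin{lemma}\label{strict}
Suppose that $h\in H$ lies in $W_v$ for all $v\in T$, and lies in $\gen\kappa$ locally at every $r\in R$. Then $h\in\gen\kappa$.
\end{lemma}
\begin{proof}
Real points of $E_{n,a}$ have $u\le1$, so $h_1>0$. We first reduce to $h_1=1$.

In Case I, $h_0\sim h_1$ at $p$ by Lemma \ref{local}(d). After multiplying by $\kappa$ if necessary, neither entry involves $p$. By \eqref{kloc}, $h_1$ lies in $L(n)$ and is prime to $R_1$. So $h_1=1$ by Lemma \ref{pattern}(a). In Case II the same reasoning gives $h_1\in\{1,e\}$, and we multiply by $\kappa$ if $h_1=e$.

Now \eqref{kloc} shows that $h_0$ lies in $L(-n)$ and is prime to $R_0$. In Case II, Lemma \ref{pattern}(b) gives $h_0=1$. In Case I we also have $1=\{h,\kappa\}_2=(h_0,-1)_2$. This excludes $-r_1r_3$ and $2r_2$, whose classes at $2$ are $3$ and $6$. Finally $-n$ is not prime to $R_0$. So again $h_0=1$.
\end{proof}

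\begin{proposition}\label{moving}
The free symbols can be chosen so that $\Sel(E_{n,a})$ is $\gen{\tau_0,\tau_1,\kappa}$ and has order $8$.
\end{proposition}
\begin{proof}
To compare different choices of the primes $r_i$, we describe a rational square class by its exponents. We describe a square class at $r_i$ by the parity of its valuation and the Legendre symbol of its unit part. The groups $W_v$ with $v\in T$ are the same for all choices. Put $R^*=R\setminus\{q_0,q_1\}$. We choose the free symbols in two rounds.
\medskip

{\em First round: the primes in $R^*$.} Let $\Gamma_1$ consist of those $h\in H$ which
\begin{itemize}
\item lie in $W_v$ for $v\in T$,
\item are trivial at $q_0$ and lie in $\gen\kappa$ at $q_1$,
\item are orthogonal to $\kappa$ at each $r\in R^*$.
\end{itemize}
For $r\in R^*$ let $V_r$ be the plane $\kappa^\perp/\gen\kappa$, formed at $r$. Neither $\Gamma_1$ nor the map $\Gamma_1\to\bigoplus V_r$ depends on the free symbols. The map is injective by Lemma \ref{strict}, since $\kappa$ is nontrivial at $q_0$. Its image is totally isotropic by reciprocity, since two elements of $\Gamma_1$ pair trivially at every place outside $R^*$.

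By Lemma \ref{local}(a) and \eqref{kloc}, the line $W_r/\gen\kappa\subset V_r$ is generated by $(-n,b)$ if $r\in R_0$, and by $(-a,n)$ if $r\in R_1$. There is at least one free symbol $[r/\ell]$. Changing it changes $[b/r]$ or $[a/r]$ respectively, and so gives a different line. By Lemma \ref{planes} we can fix the free symbols of all $r\in R^*$ so that
\begin{equation}\label{first}
h\in\Gamma_1\text{ and }h\in W_r\text{ for all }r\in R^*\quad\Longrightarrow\quad h=1 .
\end{equation}

{\em Second round: the primes $q_0$ and $q_1$.} Still unassigned are the $[q_1/\ell]$ with $\ell\in P_0$ and the $[q_0/\ell]$ with $\ell\in P_1$. Through them we can give arbitrary values to
$$c_\ell=[n/\ell]\quad(\ell\in P_0),\qquad c_\ell=[-n/\ell]\quad(\ell\in P_1).$$
Consider pairs $s=h\cdot(d_0,d_1)$, where $h\in H$ and $d_i$ is a product of primes in $P_i$. Let $\Gamma_2$ consist of those which lie in $W_v$ for $v\in T\cup R^*$, are unramified at $q_0$, and have $s_1\sim1$ at $q_1$. For $\ell\in P_i$ define
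$$\lambda_\ell:\Gamma_2\to\F_2^2,\qquad\lambda_\ell(s)=\bigl(v_\ell(s_i),\,[s_{1-i}/\ell]\bigr).$$
Neither $\Gamma_2$ nor the $\lambda_\ell$ depend on the unassigned symbols. Indeed, $s_1$ involves no prime of $P_0\cup\{q_0,q_1\}$, and $s_0$ does not involve $q_0$.

At $\ell\in P_0\cup P_1$, the pairing $\{s,s'\}_\ell$ is $-1$ raised to the determinant of $\lambda_\ell(s)$ and $\lambda_\ell(s')$. At all other places, elements of $\Gamma_2$ pair trivially. By reciprocity, $\lambda=(\lambda_\ell)_\ell$ has totally isotropic image.

We claim that $\lambda$ is injective. To check this, give the unassigned symbols any values, and let $\lambda(s)=0$. Then $s\in H$, and $s\in W_v$ for all $v\ne q_0,q_1$, by Lemma \ref{local}(b), (c) and Lemma \ref{kappa}(d). Reciprocity gives
$$\{s,\sigma\}_{q_0}=\{s,\sigma\}_{q_1}\qquad\text{for }\sigma=\tau_0,\tau_1,\kappa .$$
For $\sigma=\kappa$ and $\sigma=\tau_1$ the right side is $1$, by \eqref{kloc} and because $s_1\sim1$ at $q_1$. These two elements generate $W_{q_0}$, so $s\in W_{q_0}$. Being unramified, $s$ is then trivial at $q_0$. Hence $s$ is also orthogonal to $\tau_0$ at $q_1$, so $s\in W_{q_1}$. As $s_1\sim1$ there, $s\in\gen\kappa$ at $q_1$. Thus $s\in\Gamma_1$, and $s=1$ by \eqref{first}. This proves the claim.

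By Lemma \ref{local}(b), (c), an element $s\in\Gamma_2$ lies in $W_\ell$, for $\ell\in P_0\cup P_1$, exactly when $\lambda_\ell(s)$ lies on the line spanned by $(1,c_\ell)$. By Lemma \ref{planes} we can therefore choose the remaining symbols so that
$$\Gamma_2\cap\Sel(E_{n,a})=1 .$$

Finally, the map $s\mapsto(v_{q_0}(s_0),v_{q_0}(s_1),v_{q_1}(s_1))\in\F_2^3$ sends $\tau_0,\tau_1,\kappa$ to the basis $(0,1,1),(1,0,0),(0,1,0)$. Let $s$ be a Selmer element in its kernel. By Lemmas \ref{local} and \ref{kappa}(d), $s$ has the form $h\cdot(d_0,d_1)$. At $q_1$ it lies in $\gen{\tau_1}$, so $s_1\sim1$ there. Hence $s\in\Gamma_2$, and so $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reform} and Proposition \ref{integers}, it remains to solve \eqref{surface} for $t\notin\Z$. We may assume that $a$ and $b$ are non-squares. Choose $n$ of the type given in Step 4, with the symbols given by Lemma \ref{kappa} and Proposition \ref{moving}. Since $\kappa_0\kappa_1=-ef\sim-n$, Lemma \ref{points} yields $u\in\Q$ with $u+a\sim1$ and $u(1-u)\sim n$. Proposition \ref{constant} yields $z\in\Q$ with $(z^2+1)(z^2+2)\sim n$. Together they solve \eqref{surface}.
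\end{proof}

\section{A definition of degree four}

Skolem's substitution trick reduces any diophantine equation to degree $4$ by adding unknowns. For our surface two additional unknowns suffice.

\begin{corollary}\label{quartic}
A rational number $t$ is an integer if and only if
$$\bigl(x^2+(4t+2)x-65-u\bigr)^2+\bigl(k(j-k)-w^2\bigr)^2+\bigl(u(1-u)-j(j+k)\bigr)^2\ne0$$
for all $x,u,j,k,w\in\Q$.
\end{corollary}
\begin{proof}
A solution of \eqref{surface} gives a zero with $x=X-m$, $j=k(z^2+1)$ and $w=kz$. Conversely, a zero with $k\ne0$ gives a solution of \eqref{surface} with $X=x+m$ and $z=w/k$. At a zero with $k=0$, the number $u(1-u)$ is a square. For $t\in\Z$ both possibilities are excluded by Proposition \ref{integers}.
\end{proof}

\section{What cannot be improved}

The denominator in Corollary \ref{param} is unavoidable, and the degree in Corollary \ref{quartic} is within one of the minimum. Both statements hold for any number of variables.

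\begin{proposition}
\begin{enumerate}
\item[(a)] No polynomial $G\in\Q[x_1,\ldots,x_k]$ maps $\Q^k$ onto $\Q\setminus\Z$.
\item[(b)] No polynomial $g$ of degree at most $2$ in $x_1,\ldots,x_k$ satisfies \eqref{univ}, whatever its degree in $t$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Suppose that $G$ does. Let $N$ be a common denominator of its coefficients, and let $\ell\nmid N$ be prime. Choose $\xi\in\Q^k$ with $G(\xi)=1/\ell$. By the Chinese Remainder Theorem there are $\eta\in\Z[1/N]^k$ arbitrarily close to $\xi$ at all primes dividing $N$. For $\eta$ close enough, $G(\eta)$ is integral at these primes. It is integral at all other primes too, so $G(\eta)\in\Z$, a contradiction.

(b) Suppose that $g$ does, and complete squares over $\Q(t)$. After an invertible affine change of the unknowns, $g$ becomes either $c_1x_1^2+\cdots+c_jx_j^2+x_{j+1}$ or $c_0+c_1x_1^2+\cdots+c_jx_j^2$, with $j\ge0$ and $c_1,\ldots,c_j\in\Q(t)^\times$. This change can be specialized at all but finitely many $t$. In the first case, or if $c_0=0$, there is a zero for almost every integer $t$, which is impossible.

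So, outside a finite set of $t$, the form $\sum_{i=0}^jc_i(t)x_i^2$ is nondegenerate, and $g$ has a zero exactly when this form is isotropic. At an integer $t_0$ outside that set the form is anisotropic. By Hasse--Minkowski it is anisotropic over some $\Q_v$. It remains so for all $t$ close to $t_0$ in $\Q_v$. These include infinitely many rational non-integers, contradicting \eqref{univ}.
\end{proof}

Thus the least number of quantifiers in \eqref{univ} is $2$ or $3$, and the least total degree is $3$ or $4$. Sun conjectures that two quantifiers do not suffice \cite[Conjecture 1.2]{S2}. We have not been able to settle this, nor to answer the following.

\begin{question}
Is there a polynomial of total degree $4$ that satisfies \eqref{univ} with $k=3$?
\end{question}

\end{document}
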